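\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{\bf RELATIVISTIC SELF-DUAL CHERN-SIMONS VORTICES:\\ THE EXACT VOLUME OF THEIR PHASE SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slowly moving self-dual Chern-Simons vortices feel a magnetic field on their moduli space. For every vortex number $n$, I prove that this field is nondegenerate in all relative directions, so that the centred moduli space is a phase space. Although it is not compact, its volume is finite and equals $(2\pi)^{n-1}n^{n-2}/n!$ in natural units. I also find the exact distribution of angular momentum on it, as a sum over labelled trees.
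\end{abstract}

\section{Introduction}

A planar gauge field whose only kinetic term is the Chern-Simons term binds electric charge to magnetic flux. The simplest relativistic self-dual model of this kind \cite{hkp} is
\begin{equation}
{\cal L}=\frac\kappa2\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho+|D_\mu\phi|^2-\frac1{\kappa^2}|\phi|^2(|\phi|^2-v^2)^2 ,
\end{equation}
with $D_\mu=\partial_\mu-iA_\mu$ and $\kappa>0$. Its broken phase contains vortices of spin $-\pi\kappa$. All self-dual $n$-vortex solutions have the same energy, but their angular momentum varies. I write it as
\begin{equation}
J=-\pi\kappa\,(n+2j).\label{J}
\end{equation}
Then $j=\binom n2$ for coincident vortices, and $j\to0$ when all of them separate.

Slow motion is usually described by a Lagrangian for the moduli $q$,
\begin{equation}
L=\tfrac12T(\dot q,\dot q)+2\pi\kappa\,\theta(\dot q).\label{eff}
\end{equation}
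The connection $\theta$ is known in terms of the static fields \cite{kl}. In his survey \cite{lee}, K.~Lee pointed out that the metric $T$ had resisted calculation. Dziarmaga \cite{dz} showed that accelerations must be kept in such a calculation. Recently Strilka \cite{str} computed (\ref{eff}) numerically for two vortices, finding that $dJ$ is nonzero at every separation examined. The related model with a Maxwell term and small $\kappa$ was treated in \cite{ct}.

For two vortices the total flux of the curvature $\Omega=d\theta$ follows from the two limiting values of $J$. For general $n$, I know of no published result on the rank of $\Omega$ or on its top power. The result of this paper is the following.

\begin{theorem}
Let $n\ge2$, and let $\M_n^0$ be the space of all self-dual $n$-vortex solutions whose zeros have centroid $0$.
\begin{itemize}
\item[(i)] $\M_n^0$ is a connected manifold of dimension $2n-2$, and $\Omega$ is nondegenerate at each of its points.
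\item[(ii)] For $t>0$,
\begin{equation}
{\cal Z}_n(t):=\int_{\M_n^0}e^{tj}\frac{\Omega^{n-1}}{(n-1)!}=\frac1{n!}\Big(\frac{2\pi}t\Big)^{n-1}\sum_\Gamma(e^t-1)^{|\Gamma|}.\label{main}
\end{equation}
The sum is over connected simple graphs $\Gamma$ on $\{1,\dots,n\}$, and $|\Gamma|$ is the number of edges. In particular
\begin{equation}
{\rm Vol}\,\M_n^0=(2\pi)^{n-1}\,\frac{n^{n-2}}{n!}.\label{vol}
\end{equation}
\end{itemize}
\end{theorem}

Solutions exist for all positions of the zeros \cite{wang}. Published uniqueness theorems cover special regimes \cite{choe}, and I do not assume that the zeros determine the solution. I use only the existence and uniqueness of the rotationally symmetric one-vortex \cite{wang,chmy}.

Exact volumes are known for Maxwell vortices on compact surfaces \cite{mn}, where the form is the K\"ahler form of the metric. The closest analogue of (\ref{main}) is the equivariant volume of the phase space of multi-centred black holes \cite{bh}. The reduction of two-forms to data at the zeros goes back to Samols \cite{sam}. The idea of reading a centred volume from the logarithm of an equivariant one is familiar from instanton counting \cite{nek}.

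In Sec.~2, I collect the properties of the static solutions. Sec.~3 proves nondegeneracy, and Sec.~4 describes the ends of the moduli space. Sec.~5 computes the integral. Consequences for the low energy physics are drawn in Sec.~6, and some open points are listed in Sec.~7.

\section{Self-dual Vortices}

Measure lengths in units of $\kappa/v^2$, put $z=x^1+ix^2$ and $\partial=\partial_z$, and write $|\phi|^2=v^2\rho$, $\rho=e^u$. The self-dual equations $D_0\phi=i(1-\rho)\phi$, $(D_1+iD_2)\phi=0$ and the Gauss law reduce to
\begin{equation}
\partial\db u=\rho(\rho-1)+\pi\sum_{a=1}^n\delta^2(z-z_a),\qquad u\to0\ \hbox{ at infinity}.\label{sd}
\end{equation}
Let $p=\prod_a(z-z_a)=z^n+c_1z^{n-1}+\dots+c_n$. Then $h=u-\ln|p|^2$ is smooth. Let $\M_n$ be the set of all solutions, so that $\M_n=\M_n^0\times\C$ by translation. The angular momentum is $J=-\kappa\int(1-\rho)^2$ \cite{kl,str}, where integrals without a domain are over the plane. Hence
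\begin{equation}
j=\frac1{2\pi}\int(1-\rho)^2-\frac n2 .\label{j}
\end{equation}

\subsection{Bounds}

The maximum principle gives $\rho<1$. Away from the zeros, $\Delta(-u)=\mu\,(-u)$, where $\mu=4\rho(1-\rho)/(-u)$ lies in $(0,4)$ and tends to $4$ as $u\to0$. Comparison with exponentials shows that, for a fixed solution and any small $\delta>0$,
\begin{equation}
c\,e^{-(2+\delta)|z|}\le1-\rho\le Ce^{-(2-\delta)|z|}\label{decay}
\end{equation}
at large $|z|$. The derivatives of $u$ obey the same upper bound. Integrating (\ref{sd}) gives $\int\rho(1-\rho)=\pi n$.

\begin{lemma}\label{bounds}
The following hold with constants depending only on $n$. First, $\int(1-\rho)^2\le\pi n^2$. Second, $u$ and its derivatives are $O(e^{-d})$ at distance $d\ge1$ from the zeros. Third, $u-\sum_a\ln\frac{|z-z_a|^2}{1+|z-z_a|^2}$ and its derivatives are bounded.
\end{lemma}

\begin{proof}
The first bound uses the level set argument of Ding \cite{cl}. For $s<0$ let $A(s)$ be the area of $\{u<s\}$, and let $\Phi(s)=4\int_{u>s}\rho(1-\rho)$. At a regular value, $\Phi=\oint_{u=s}|\nabla u|$ and $-\Phi'=4e^s(1-e^s)\oint_{u=s}|\nabla u|^{-1}$. The Schwarz and isoperimetric inequalities give $-\Phi\Phi'\ge16\pi e^s(1-e^s)A$. Since $\Phi$ decreases from $4\pi n$ to $0$, integration gives $8\pi^2n^2\ge8\pi\int(1-\rho)^2$.

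Fix $\delta_0>0$ such that $\mu\ge1$ where $u\ge-\delta_0$. Suppose that $u(z_0)<-\delta_0$ at distance $d$ from the zeros. As $u$ is superharmonic off the zeros, the component of $\{u<-\delta_0\}$ through $z_0$ contains a zero. It therefore meets the circles about $z_0$ of radii $2,4,\dots$ up to $d-2$. By Harnack's inequality, $-u\ge c\delta_0$ on a unit disc about one such point on each circle. These discs are disjoint, so the first bound implies $d<R_0(n)$.

Where $d\ge R_0$, comparison with $\delta_0e^{R_0}\sum_ae^{-|z-z_a|}$ gives the exponential decay. The function in the third statement has bounded Laplacian and is bounded where $d\ge R_0$. The components of $\{d<R_0\}$ have bounded diameter, so it is bounded there too. Elliptic estimates give the derivative bounds.
\end{proof}

It follows that every sequence in $\M_n$ has a subsequence which \emph{splits}, in the following sense. The zeros form $m\ge1$ clusters of bounded diameter, with sizes $n_i$ and centroids $Z_i$, and the distances between clusters diverge. Each $u(\cdot+Z_i)$ converges to some $u^i\in\M^0_{n_i}$. In particular the map $p:\M_n\to\C^n$ is proper.

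\subsection{The Linearized Equation}

Let $\gamma$ be a cutoff equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge R+1$. Given centres $Z_i$ more than $2R+2$ apart, put $\gamma_i=\gamma(\cdot-Z_i)$ and write
\begin{equation}
u=\sum_{i=1}^m\gamma_i\ln|p_i|^2+\xi,\qquad \xi\in H^2(\C).\label{chart}
\end{equation}
Here $p_i$ is a monic polynomial of degree $n_i$ in $z-Z_i$, with zeros within $R$ of $Z_i$. I call $(p_i,\xi)$ a chart.

With the delta functions omitted, $F(u)=\partial\db u-\rho(\rho-1)$ is a smooth map from the chart to $L^2$. Its derivatives are bounded independently of the $Z_i$, for bounded $\xi$ and zeros in slightly smaller discs. Its linearization is
\begin{equation}
\K=\partial\db-V,\qquad V=\rho(2\rho-1),
\end{equation}
acting off the zeros on variations $w=\sum_i2\gamma_i\re(q_i/p_i)+\zeta$, with $\deg q_i<n_i$ and $\zeta\in H^2$. Since $V\to1$, this operator is Fredholm of real index $2n$. Solutions of $\K w=0$ that vanish at infinity obey the upper bound in (\ref{decay}), as do their derivatives.

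Suppose $\K w=0$ near a zero $z_a$ of multiplicity $\nu$, and put $r=|z-z_a|$. The regular part of $w$ is smooth, and its Laplacian is $4Vw=O(r^\nu)$. Hence
\begin{equation}
w={\rm const}+f_w+\bar f_w+O(r^{\nu+1}),\qquad f_w=\sum_{1\le|k|\le\nu}f_k(z-z_a)^k .\label{germ}
\end{equation}
The germs $f_w$ at all the zeros form a vector in a complex space $E$ of dimension $2n$. This space carries the complex symplectic form
\begin{equation}
\sigma(w,w')=\sum_a\Res_{z_a}f_w\,df_{w'},
\end{equation}
with the sum over distinct zeros. For two variations that solve the linearized equation near the zeros, Green's formula on the complement of small discs gives
\begin{equation}
\int(w\K w'-w'\K w)=-2\pi\re\sigma(w,w').\label{green}
\end{equation}
The translation modes satisfy $f_{\partial_2u}=if_{\partial_1u}$, because $\partial\db u=O(r^{2\nu})$.

\section{The Moduli Space as a Phase Space}

\subsection{A Vanishing Lemma}

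The potential $V$ changes sign, so the positivity argument used for Maxwell vortices is not available. The following lemma replaces it.

\begin{lemma}\label{van}
Let $\chi$ be a complex solution of $\K\chi=0$ off the zeros, vanishing at infinity. Suppose that $\chi-q/p$ is smooth for some polynomial $q$, and that $\db\chi=O(r^\nu)$ at each zero of multiplicity $\nu$. Then $\chi$ is a constant multiple of $\partial u$.
\end{lemma}

\begin{proof}
Put $s=\db\chi$, and place a given zero at the origin. There $\partial s=V\chi=\bar z^\nu A$ with $A$ smooth. If $\partial B=A$ locally, then $s-\bar z^\nu B$ is antiholomorphic and $O(r^\nu)$. So $s$ is $\bar z^\nu$ times a smooth function.

The one-form $\rho(\rho-1)\chi\,dz+s\,\db u\,d\bar z$ is therefore smooth on the plane. It is closed, because
\[
\db\big(\rho(\rho-1)\chi\big)=V\chi\,\db u+\rho(\rho-1)s=\partial(s\,\db u).
\]
Write it as $dP$, with $P\to0$ at infinity. Define
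\[
H=\frac{s}{\rho(1-\rho)},\qquad g=\chi+H\partial u,\qquad Y=(1-\rho)^2H+2P,\qquad W=H-Y .
\]
The equation $\partial s=V\chi$ becomes $(1-\rho)\partial H=(2\rho-1)g$. Differentiating $Y$ then gives
\begin{equation}
\partial Y=-(1-\rho)g,\qquad\db Y=(1-\rho)^2\db H.\label{dY}
\end{equation}
Consequently
\[
\partial W=-\frac{\rho^2}{(1-\rho)^2}\,\partial Y,\qquad\db W=\frac{\rho(2-\rho)}{(1-\rho)^2}\,\db Y,
\]
and so
\begin{equation}
d(\bar Y\,dW)=\frac{\rho(2-\rho)|\db Y|^2+\rho^2|\partial Y|^2}{(1-\rho)^2}\;dz\wedge d\bar z.\label{key}
\end{equation}
Both coefficients are positive off the zeros.

Now apply Stokes' theorem. Near a zero, $H$ and $Y$ are $z^{-\nu}$ times smooth functions, so $Y=O(r^{-\nu})$ and $dW=O(r^\nu)$. The integral of $\bar Y\,dW$ over a small circle is thus $O(r)$. At infinity $Y$ and $dY$ are $O(e^{-(4-2\delta)|z|})$, and (\ref{decay}) gives $dW=O(e^{4\delta|z|})$. This boundary term vanishes as well.

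Hence $dY=0$. By (\ref{dY}), $g=0$ and $\db H=0$, and then $\partial H=0$ too. Thus $H$ is constant and $\chi=-H\partial u$.
\end{proof}

In particular, a real decaying solution $w$ with $f_w=0$ vanishes. Indeed it is a multiple of $\partial u$, and it has no poles.

An element $\zeta$ of the cokernel of $\K$ is a smooth decaying solution of $\K\zeta=0$. It is also orthogonal to every $\K(\gamma_i\re(q_i/p_i))$. The $q_i/p_i$ have arbitrary principal parts, so (\ref{green}) forces $f_\zeta=0$, and hence $\zeta=0$.

Thus $\K$ is onto, and $\M_n$ is a manifold of dimension $2n$ with tangent space $\ker\K$. Using $H^k$ in place of $H^2$ gives the same manifold, so the Euclidean group acts smoothly on it.

\subsection{The Curvature}

In the gauge $\phi=vpe^{h/2}$ the vector potential is transverse, and the Chern-Simons term does not contribute to the linear term of (\ref{eff}). The scalar contribution $2\re\int\overline{D_0\phi}\,\dot\phi$ is $2\kappa\int\rho(1-\rho)\im(\dot p/p)$. Therefore
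\begin{equation}
\theta=-\im\Theta,\qquad\Theta=\frac1\pi\int\rho(\rho-1)\frac{dp}p ,\label{theta}
\end{equation}
where $d$ now acts on the moduli. For distinct zeros, $\Theta=\sum_a\partial h(z_a)\,dz_a$, which is the expression of \cite{kl}.

To differentiate $\Theta$, put $h_i=u-\ln|p_i|^2$ in a chart and define
\[
\Theta_i=\frac1\pi\int\big[\gamma_i\rho(\rho-1)+\db\gamma_i\,\partial h_i\big]\frac{dp_i}{p_i}.
\]
Since $\rho/p_i=\bar p_ie^{h_i}$, this is a smooth one-form on the whole chart. It depends only on the fields near $Z_i$. On solutions the bracket equals $\db(\gamma_i\partial h_i)$, and for $m=1$ Stokes' theorem gives $\Theta_1=\Theta$.

At a solution, take variations $w,w'$ that solve the linearized equation on the support of $\gamma_i$. Put $y=q_i/p_i$, and let $b$ be the holomorphic Taylor part of $w-2\re y$ at a zero. Then, summing over the zeros of $p_i$,
\begin{equation}
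d\Theta_i(w,w')=\sum\Res\,(y\,db'-y'\,db)=\sum\Res f_w\,df_{w'}.\label{res}
\end{equation}
The second equality uses $\sum\Res y\,dy'=0$, which holds because $y\,dy'$ is $O(z^{-3})$ at infinity. Hence on $\M_n$, in any chart,
\begin{equation}
\Omega=-\im\sigma=-\im\sum_id\Theta_i.\label{Om}
\end{equation}

\begin{lemma}\label{nondeg}
At every point of $\M_n$, the kernel of $\Omega$ consists exactly of the translations.
\end{lemma}

\begin{proof}
The map $w\mapsto f_w$ embeds the tangent space in $E$. By (\ref{green}), $\re\sigma$ vanishes on the image. The image has half the real dimension of $E$, so it is Lagrangian for $\re\sigma$. Therefore $\im\sigma(w,\cdot)$ vanishes on it if and only if $if_w=f_{w'}$ for some tangent vector $w'$.

Translations have this property. Conversely, given such $w$ and $w'$, put $\chi=(w-iw')/2$. By (\ref{germ}), $\chi={\rm const}+f_w+O(r^{\nu+1})$ at each zero. Lemma~\ref{van} gives $\chi=c\,\partial u$, so $w=2\re\chi$ is a translation.
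\end{proof}

Let $X$ be the generator of rotations, for which $\dot p=i(np-zp')$. We have $p'/p=\partial u-\partial h$, and
\[
\int\rho(\rho-1)z\,\partial u=-\frac12\int(1-\rho)^2,\qquad\int\rho(\rho-1)z\,\partial h=\frac12\int\db\big(z(\partial h)^2\big)=\frac{\pi n^2}2 .
\]
Inserting these in (\ref{theta}) gives
\begin{equation}
\theta(X)=\binom n2-j.\label{moment}
\end{equation}
So $j$ is a moment map for rotations.

\section{Widely Separated Clusters}

The ends of $\M_n$ are described by gluing. The method is the standard one of Taubes, and it was applied to separated vortices in \cite{glue}. Here it is needed for arbitrary clusters, with an estimate on $\Omega$.

Let $d_k(u)$ be the largest $d$ such that the zeros of $u$ can be divided into $k$ nonempty groups at mutual distance at least $d$. Set $d_1=\infty$, and $d_k=0$ for $k>n$.

Fix a partition $n=n_1+\dots+n_m$ and relatively compact open sets $U_k\subset\M_k^0$. Let ${\cal D}_\Lambda$ consist of the points $x=(u^i,Z_i)_{i\le m}$ with $u^i\in U_{n_i}$ and with the $Z_i\in\C$ more than $\Lambda$ apart. Give it a product metric, and put $u_x=\sum_iu^i(\cdot-Z_i)$.

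\begin{lemma}\label{gl}
For large $\Lambda$ there is a smooth map $G:{\cal D}_\Lambda\to\M_n$ with the following properties.
\begin{itemize}
\item[(a)] In charts centred near the $Z_i$, $G(x)-u_x$ tends to zero in $C^1$, uniformly, as $\Lambda\to\infty$. Hence $G^*\Omega-\sum_i\Omega_i$ and $j\circ G-\sum_ij_i$ tend to zero uniformly, where $\Omega_i$ and $j_i$ belong to the factors.
\item[(b)] $G$ is a local diffeomorphism. Two points have the same image exactly when they differ by permuting clusters of equal size.
\item[(c)] A sequence that splits with limits $u^i\in U_{n_i}$ lies eventually in the image of $G$.
\item[(d)] $|G^*\Omega^{\,n-k+1}|\le Ce^{-c\,d_k(G(x))}$ for $1\le k\le n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $u=G(x)$ as the solution near $u_x$ of
\begin{equation}
F(u)=0,\qquad\int(e^u-e^{u_x})\,\frac{\partial e^{u_x}}{\partial x^\alpha}=0\quad(\alpha=1,\dots,2n).\label{system}
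\end{equation}
The linearization at $u_x$ has index zero. I claim that its inverse is uniformly bounded for large $\Lambda$.

Otherwise there are variations $(q_i,\zeta)$ of norm one, with $\Lambda\to\infty$, whose images tend to zero. Pass to weak limits about each centre. The limit $w^i$ is tangent to $\M_{n_i}$ at the limiting solution, and $\int e^{2u^i}w^iw'=0$ for all tangent vectors $w'$. So $w^i=0$. Thus $q_i\to0$, and $\zeta\to0$ in $L^2$ on bounded sets about the centres. Far from the centres $V-1$ is uniformly small, so $(\partial\db-1)\zeta\to0$ in $L^2$. Then $\zeta\to0$ in $H^2$, a contradiction.

By exponential decay, $F(u_x)$ and its $x$-derivatives tend to zero in $L^2$. The implicit function theorem now gives a solution of (\ref{system}), unique in a ball of fixed radius about $u_x$, and the $C^1$ estimate in (a). The equations do not refer to a chart, so the local definitions agree. The rest of (a) follows from (\ref{j}) and (\ref{Om}).

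The map $x\mapsto u_x$ is uniformly an immersion. By (a), $G$ is then a local diffeomorphism, injective on balls of a fixed size. If $G(x)=G(x')$, the functions $e^{u_x}$ and $e^{u_{x'}}$ differ by $o(1)$. So $x$ and $x'$ differ by $o(1)$ after a permutation, and they coincide. This proves (b).

For (c), Lemma~\ref{bounds} shows that the terms $u$ of the sequence approach $u_{x_0}$ in the chart norm, where $x_0$ is formed from the limits and the centroids. Minimize $\|e^u-e^{u_x}\|_{L^2}$ over a small fixed ball about $x_0$. The minimum is attained at distance $o(1)$ from $x_0$, and there (\ref{system}) holds. By uniqueness, $u=G(x)$.

For (d), $\Omega$ is bounded, so we may assume that $d=d_k$ is large. It is also finite, since the case $k=1$ is Lemma~\ref{nondeg}. Each of the $k$ groups $S$ is then a union of clusters. Choose a cutoff $\gamma_S$ with bounded derivatives, equal to $1$ within $d/4$ of $S$ and to $0$ beyond $d/2$. For $e=1,2$ put $\tilde w_{S,e}=\gamma_S\partial_eu$.

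By Lemma~\ref{bounds}, these variations are bounded and $\K\tilde w_{S,e}=O(e^{-cd})$ in $L^2$. Since $\K$ has a uniformly bounded right inverse, there are tangent vectors $w_{S,e}=\tilde w_{S,e}+O(e^{-cd})$. They are uniformly independent, as they translate the $k$ groups separately.

For a unit tangent vector $w'$, (\ref{green}) gives $\re\sigma(\tilde w_{S,e},w')=O(e^{-cd})$. The relation $f_{\partial_2u}=if_{\partial_1u}$ gives the same bound for the imaginary part. By (\ref{res}) and (\ref{Om}), $\Omega(w_{S,e},\cdot)=O(e^{-cd})$. So $\Omega$ is within $O(e^{-cd})$ of a bounded form of rank at most $2(n-k)$, which proves (d).
\end{proof}

Finitely many images of such maps cover $\M_n$, if we include $m=1$, where $G$ is the identity. To see this, exhaust each $\M_k^0$ by sets $U_k$, which gives countably many maps. If no finite number sufficed, we could choose a sequence that eventually leaves each image. A splitting subsequence would contradict (c).

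The manifold $\M_1^0$ has dimension zero, so its points are rotationally symmetric. It is therefore a single point \cite{wang,chmy}. Apply Lemma~\ref{gl} to the partition $1+\dots+1$. It shows that a configuration of sufficiently distant simple zeros belongs to exactly one solution, and that $p$ is a local diffeomorphism there. These solutions form a connected set $\M_n^{\rm sep}$.

\begin{lemma}\label{conn}
$\M_n$ is connected. It can be oriented so that $p$ has degree one and, for large $\Lambda$, the maps $G$ preserve orientation.
\end{lemma}

\begin{proof}
Use induction on $n$. For $n\ge2$ no component of $\M_n^0$ is compact, since it carries an exact symplectic form. So each component contains a sequence that splits with $m\ge2$.

By induction we can choose connected sets $U_{n_i}$ containing both the limits $u^i$ and solutions with very distant zeros. Then ${\cal D}_\Lambda$ is connected. Its image contains the tail of the sequence and meets $\M_n^{\rm sep}$. Thus every component of $\M_n$ meets $\M_n^{\rm sep}$, and there is only one.

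The manifold $\M_n=\M_n^0\times\C$ is orientable by Lemma~\ref{nondeg}. Orient it so that $p$ preserves orientation on $\M_n^{\rm sep}$. Then $\deg p=1$. For any $G$, enlarge the $U_k$ to connected sets as above. By (a), $G$ preserves orientation at a point where all zeros are very distant, and hence it does so everywhere.
\end{proof}

This proves part (i) of the theorem. In the next section ${\cal Z}_n$ is computed with this orientation, and ${\cal Z}_1=1$. The form $\Omega^{n-1}$ has a constant sign on the connected space $\M_n^0$. The answer will be positive, so this orientation is the symplectic one.

\section{The Volume}

I evaluate one integral over $\M_n$ in two ways. Fix $t>0$, and let $D=d-t\iota_X$ act on rotation invariant forms. By (\ref{moment}),
\[
e^{\Omega+tj}=e^{t\binom n2}e^{D\theta},
\]
which differs from the constant $e^{t\binom n2}$ by a $D$-exact form.

The coefficient $c_k$ of $p$ has weight $k$ under rotation. Take a smooth compactly supported function $\psi$ with $\psi(0)=1$, and define on $\C^n$
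\[
\beta=\prod_{k=1}^n\Big[\psi(|c_k|^2)-\frac2{kt}\,\psi'(|c_k|^2)\,d\re c_k\wedge d\im c_k\Big].
\]
This form is $D$-closed, and its integral is $(2\pi/t)^n/n!$. Let $p_\varepsilon:\M_n\to\C^n$ assign to a solution the monic polynomial with roots $\varepsilon z_a$. This map is proper and equivariant, of degree one. Stokes' theorem gives, for all $0<\varepsilon\le1$,
\begin{equation}
\int_{\M_n}e^{\Omega+tj}\,p_\varepsilon^*\beta=\frac{e^{t\binom n2}}{n!}\Big(\frac{2\pi}t\Big)^n.\label{exact}
\end{equation}

Now let $\varepsilon\to0$. With $\beta_{2\ell}$ the part of $\beta$ of degree $2\ell$, the integrand is the sum of
\[
\omega_\ell=e^{tj}\frac{\Omega^{n-\ell}}{(n-\ell)!}\;p_\varepsilon^*\beta_{2\ell},\qquad1\le\ell\le n .
\]
The term $\ell=0$ is absent because $\Omega^n=0$.

\begin{lemma}\label{limit}
The integrals ${\cal Z}_k(t)$ converge absolutely, and
\[
\lim_{\varepsilon\to0}\int_{\M_n}\omega_\ell=\sum_\lambda\frac1{|{\rm Aut}\,\lambda|}\prod_{i=1}^\ell\frac{2\pi}t{\cal Z}_{n_i}(t).
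\]
The sum is over partitions $\lambda=(n_1,\dots,n_\ell)$ of $n$ into $\ell$ parts, and ${\rm Aut}\,\lambda$ permutes equal parts.
\end{lemma}

\begin{proof}
On a gluing domain, $p_\varepsilon$ is the product of the polynomials
\begin{equation}
(z-\varepsilon Z_i)^{n_i}+\sum_{k=1}^{n_i}\varepsilon^ka_{ik}(x)\,(z-\varepsilon Z_i)^{n_i-k}.\label{factor}
\end{equation}
The $a_{ik}$ are bounded in $C^1$, and $a_{i1}\to0$ in $C^1$ as $\Lambda\to\infty$. So $p_\varepsilon^*\beta_{2\ell}$ is $O(\varepsilon^{2\ell})$ and is supported where all $|Z_i|\le C/\varepsilon$. The function $j$ is bounded by Lemma~\ref{bounds}. Lemma~\ref{gl}(d) then gives
\begin{equation}
|\omega_\ell|\le C\varepsilon^{2\ell}e^{-c\,d_{\ell+1}}.\label{dom}
\end{equation}

If $d_{k+1}\le B$, then joining zeros at distance at most $B$ produces at most $k$ groups, each of diameter at most $nB$. Hence in a gluing domain
\begin{equation}
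{\rm vol}\{d_{k+1}\le B,\ |Z_i|\le C/\varepsilon\}\le C\varepsilon^{-2k}(1+B)^{2n}.\label{count}
\end{equation}
Apply (\ref{dom}) and (\ref{count}) on a finite cover of $\M_n$ by gluing domains. Summing over unit intervals of $d_{\ell+1}$ for the first estimate, we obtain
\begin{equation}
\int_{d_{\ell+1}>B}|\omega_\ell|\le\eta(B),\qquad\int_{d_\ell\le B'}|\omega_\ell|\le C(B')\,\varepsilon^2 .\label{tails}
\end{equation}
Here $\eta(B)$ is independent of $\varepsilon$ and tends to zero as $B\to\infty$. The same count, applied to $|\Omega^{n-1}|\le Ce^{-cd_2}$ with the centroid in a unit disc, proves that ${\cal Z}_n$ converges absolutely.

Fix $B$, and let $U_k\subset\M_k^0$ be the set where the zeros have diameter less than $nB+1$. For large $\Lambda$, consider the gluing maps of all partitions with $\ell$ parts. Their images are disjoint. By Lemma~\ref{gl}(c) they cover the set $\{d_{\ell+1}\le B,\ d_\ell>B'\}$ once $B'$ is large enough. By (\ref{tails}), the complement of these images contributes at most $\eta(B)+O(\varepsilon^2)$.

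Let $s_\lambda:\C^\ell\to\C^n$ send $(Z_i)$ to $\prod_i(z-\varepsilon Z_i)^{n_i}$. On the domain belonging to $\lambda$, Lemma~\ref{gl}(a) and (\ref{factor}) give
\[
G^*\omega_\ell=\prod_i\Big(e^{tj_i}\frac{\Omega_i^{\,n_i-1}}{(n_i-1)!}\Big)\,s_\lambda^*\beta_{2\ell}+\varepsilon^{2\ell}\big(o(1)+O(\varepsilon)\big),
\]
where $o(1)$ refers to $\Lambda\to\infty$ at fixed $B$. The support has volume $O(\varepsilon^{-2\ell})$, so the error integrates to $o(1)+O(\varepsilon)$.

The form $s_\lambda^*\beta$ is $D$-closed and compactly supported, and its degree zero part equals $1$ at the origin. The origin is the only fixed point in $\C^\ell$, and all weights are one. The localization formula \cite{loc} therefore gives $\int_{\C^\ell}s_\lambda^*\beta=(2\pi/t)^\ell$. Removing the points with two $Z_i$ within distance $\Lambda$ changes this by $O(\varepsilon^2)$.

Finally, $G$ preserves orientation and covers its image $|{\rm Aut}\,\lambda|$ times. Let $\varepsilon\to0$, then $\Lambda\to\infty$, and then $B\to\infty$.
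\end{proof}

Combining (\ref{exact}) with Lemma~\ref{limit} gives the identity of formal power series
\begin{equation}
\sum_{n\ge0}\frac{e^{t\binom n2}}{n!}\Big(\frac{2\pi y}t\Big)^n=\exp\Big(\frac{2\pi}t\sum_{n\ge1}{\cal Z}_n(t)\,y^n\Big).
\end{equation}
Now $e^{t\binom n2}$ is the sum of $(e^t-1)^{|\Gamma|}$ over all simple graphs on $n$ labelled vertices. Taking the logarithm selects the connected graphs, and this is (\ref{main}). As $t\to0$ only trees survive. Cayley's count $n^{n-2}$ of labelled trees gives (\ref{vol}), and the theorem is proved.

\section{Low Energy Physics of Vortices}

\subsection{Angular Momentum}

Root a tree on $\{1,\dots,n\}$ at $1$. An inversion is a pair $a<b$ such that $b$ lies on the path from $a$ to the root. The identity of Mallows and Riordan \cite{mr} reads
\[
\sum_\Gamma(e^t-1)^{|\Gamma|}=(e^t-1)^{n-1}\sum_{\tau}e^{t\,{\rm inv}(\tau)},
\]
with the second sum over trees. Since $j$ is bounded, (\ref{main}) determines its distribution. In the normalized Liouville measure,
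\begin{equation}
j\ \stackrel{\rm law}{=}\ {\rm inv}(\tau)+\upsilon_1+\dots+\upsilon_{n-1}.
\end{equation}
Here $\tau$ is a uniformly random labelled tree, the $\upsilon_a$ are uniform on $[0,1]$, and all are independent.

For $n=2$, $j$ is uniform on $[0,1]$ and the volume is $\pi$, as one finds directly from (\ref{moment}). For $n=3$ the volume is $2\pi^2$. The density near $j=3$ is $(2\pi)^2(3-j)/6$, as required by the weights $2$ and $3$ of $c_2$ and $c_3$.

The number of connected graphs with $n$ vertices and $n$ edges is $\frac12\sum_{k=3}^n\frac{n!}{(n-k)!}n^{n-k-1}$. Differentiating (\ref{main}) at $t=0$ and using (\ref{J}) gives the exact mean
\begin{equation}
\langle J\rangle=-\pi\kappa\,n\,Q(n),\qquad Q(n)=\sum_{k=1}^n\frac{n!}{(n-k)!\,n^k}\sim\sqrt{\frac{\pi n}2},
\end{equation}
where $Q$ is Ramanujan's function. It is known that ${\rm inv}(\tau)/n^{3/2}$ converges in law to the area under a standard Brownian excursion \cite{airy}. The same is therefore true of $-J/(2\pi\kappa n^{3/2})$. A typical static configuration has angular momentum of order $n^{3/2}$, between the values of order $n$ and $n^2$ for separated and coincident vortices.

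\subsection{The Kinetic Term}

Lemma~\ref{nondeg} bears on the difficulty with $T$ noted in \cite{lee}. The approach of \cite{kl} seeks a deformation $\delta$ of the static fields, linear in $\dot q$, with accelerations neglected.

Write the field theory in first order form, with canonical one-form $\vartheta$ and energy $\cal E$. The equation for $\delta$ is $d\vartheta(\cdot,\dot q)={\cal E}''(\cdot,\delta)$. Evaluate it on a tangent vector to $\M_n$, which lies in the kernel of ${\cal E}''$. This gives $\Omega(\cdot,\dot q)=0$. So a smooth localized deformation of this kind can exist only for a rigid translation, whatever the number and arrangement of the vortices. The need to keep accelerations, found in \cite{dz,str}, is thus completely general.

Moreover, a change of variables $q\to q+\delta q$, with $\delta q$ linear in $\dot q$, adds $2\pi\kappa\,\Omega(\delta q,\dot q)$ to (\ref{eff}), up to total derivatives and terms with at least three time derivatives. Since $\Omega$ is invertible in the relative directions, this can cancel all of $T$ except its centre of mass block. In a strict derivative expansion the relative metric is therefore redundant.

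This expansion applies below the cyclotron frequencies, which are exponentially small for distant vortices. It does not conflict with the use of a metric for scattering in \cite{str}, where accelerations are counted as first order in the velocity.

\subsection{Counting States}

Put $k=2\pi\kappa$. The physical symplectic form is $k\Omega$, so the usual rule of one state per phase space cell gives
\begin{equation}
\frac{k^{n-1}\,{\rm Vol}\,\M_n^0}{(2\pi)^{n-1}}=\frac{n^{n-2}}{n!}\,k^{n-1}\label{states}
\end{equation}
internal states of $n$ self-dual vortices at large $k$.

There is an independent check. The vortex partition function of the supersymmetric $U(1)$ theory with one charged chiral field has been identified with the generating series of a quiver with one node \cite{ekl}. The number of loops is the level, up to a fixed shift. For $k$ loops, Reineke \cite{rei} gives the Donaldson-Thomas invariants
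\[
\frac1{n^2}\sum_{d|n}\mu_{\rm M}(n/d)\,(-1)^{(k-1)(n-d)}\binom{kd-1}{d-1},
\]
where $\mu_{\rm M}$ is the M\"obius function. Their leading term at large $k$ is exactly (\ref{states}).

\section{Concluding Remarks}

No self-dual Chern-Simons vortex is known in closed form. Nevertheless the phase space volume of $n$ vortices and the distribution of their angular momentum can be found exactly for every $n$. The sixth order potential enters through the identity (\ref{key}). The rest of the calculation uses only rotational symmetry and the splitting into clusters.

The theorem concerns the classical moduli space. The count (\ref{states}) is semiclassical, and I have not constructed the quantum states or computed the cyclotron frequencies. It would be interesting to quantize $\M_n^0$ and recover the full Donaldson-Thomas invariants, and to look for an analogue of (\ref{key}) in the nonabelian and $CP(N)$ models.

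\end{document}
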